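# A Short Proof of the Clustering Bound for Large Aggregative Games with Coupling Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibria of a large aggregative game can be estimated by merging similar players and solving a small population game. Jacquot, Wan, Beaude and Oudjane gave an explicit bound on the error of this estimate. We derive their bound, with the same constants, from one short geometric lemma and one sum of two variational inequalities. The proof uses no intermediate equilibrium, no existence theorem and no subdifferential chain rule. We also correct the printed statement at three points, each by a counterexample.

## I. Introduction

*a) Motivation.* In an aggregative game, the cost of a player depends on her own action and on the average action. With $N$ players acting in $\mathbb R^T$ under a shared constraint, a variational Nash equilibrium (VNE) solves a variational inequality in dimension $NT$. Jacquot, Wan, Beaude and Oudjane [1] lower this dimension by replacing each group of similar players with a homogeneous population. Their main result, [1, Thm. 2 and Cor. 1], bounds the distance between any VNE and a symmetric variational Wardrop equilibrium (SVWE) of the reduced game.

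Their proof passes through a third game, which has one population per player. It needs an existence theorem for that game, a chain rule for subdifferentials, and two separate stability estimates. The second estimate rests on two lemmas that move profiles between spaces of different dimensions. We show that the two equilibria of interest can be compared directly.

*b) Related works.* Convergence of Nash to Wardrop equilibria goes back to Haurie and Marcotte [4]. Paccagnan et al. [3] obtained rates for smooth aggregative games. The clustering bound appeared for congestion games in [2] and in general form in [1], and we know of no other proof of it. Jacquot and Wan [5], [6] treat the converse problem of approximating a game with infinitely many types. In [5] they compare a Nash equilibrium of one game with a Wardrop equilibrium of another.

Several of our ingredients are borrowed.

- Testing each of two variational inequalities near the solution of the other is classical; see Mosco [7].
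- Contraction towards an interior point is used in [1], and is standard for intersections of convex sets; see Moreau [8].
- The maps that copy and average actions within a group come from [1].
- Our use of support functions follows the usual proof of Rådström's cancellation law [9].
- The estimate of a player's own influence through cost values appears in [3, Prop. 2].

*c) Main contributions.*

- We place both games in the same space and show, by one symmetric argument, that their feasible sets are close (Lemma 1).
- We obtain every bound of [1, Thms. 1, 2 and Cor. 1] from a single inequality (Theorem 1). Costs may be nonsmooth, and the smallness condition on the clustering is removed.
- We show that the statement printed in [1] is not literally correct (Appendix). It omits two hypotheses that its proof uses, one on affine hulls and one on the domain of monotonicity. It also claims that the reduced equilibrium is unique, which can fail. We prove the bounds with these hypotheses made explicit, give an alternative to the first, and prove a corrected uniqueness statement.

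*d) Structure.* Section II sets up the games. Section III contains the whole proof. Section IV specializes it to congestion games, and the Appendix gives the counterexamples.

## II. Aggregative Games and Their Reductions

### A. Model and equilibria

Each player $n\in\{1,\dots,N\}$ has an action set $\mathcal X_n\subset\mathbb R^T$ and a cost $f_n(a,Y)$, where $a$ is her action and $Y$ is the average action. The average of a profile $y=(y_n)_n$ is $\bar y=\frac1N\sum_n y_n$, and it must lie in a set $\mathcal A$. Put

$$\mathcal X=\prod_n\mathcal X_n,\qquad \overline{\mathcal X}=\{\bar y:y\in\mathcal X\},\qquad \mathcal F=\{y\in\mathcal X:\bar y\in\mathcal A\}.$$

We use the normalized inner product $\langle y,w\rangle_N=\frac1N\sum_n\langle y_n,w_n\rangle$ and its norm $\|y\|_N=\|y\|/\sqrt N$. It satisfies

$$\|\bar y\|\le\frac1N\sum_n\|y_n\|\le\|y\|_N\le\max_n\|y_n\|.\tag{1}$$

**Assumption 1.**

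i) $\mathcal A$ is closed and convex. The sets $\mathcal X_n$ are nonempty, compact and convex. They lie in a compact convex set $\mathcal X_0$ whose points have norm at most $R$.

ii) For each $Y\in\mathcal X_0$, the function $f_n(\cdot,Y)$ is finite and convex on a neighborhood of $\mathcal X_0$. Its subdifferential is written $\partial_1f_n$.

iii) For $a\in\mathcal X_n$ and $Y\in\overline{\mathcal X}$, the elements of $\partial_1f_n(a,Y)$ have norm at most $L_1$, and $f_n(a,\cdot)$ is $L_2$-Lipschitz on $\overline{\mathcal X}$.

For $y\in\mathcal X_0^N$, let $H(y)=\prod_n\partial_1f_n(y_n,\bar y)$.

**Definition 1 (Equilibria).** Let $x\in\mathcal F$, and suppose that $\gamma\in\mathbb R^{NT}$ satisfies $\langle\gamma,y-x\rangle_N\ge0$ for all $y\in\mathcal F$. Then $x$ is an *SVWE* if $\gamma\in H(x)$. It is a *VNE* if each $\gamma_n$ is a subgradient of the cost that accounts for the player's effect on the average, that is,

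$$\langle\gamma_n,a-x_n\rangle\le f_n\Big(a,\ \bar x+\frac{a-x_n}{N}\Big)-f_n(x_n,\bar x)\qquad\text{for all }a\in\mathcal X_n.\tag{2}$$

**Definition 2 (Monotonicity).** Let $\alpha,\beta>0$ and $\mathcal S\subset\mathcal X_0^N$. The operator $H$ is *$\alpha$-strongly monotone on $\mathcal S$* if

$$\langle g-r,y-w\rangle_N\ge\alpha\|y-w\|_N^2\qquad\text{for all }y,w\in\mathcal S,\ g\in H(y),\ r\in H(w).$$

It is *$\beta$-aggregatively strongly monotone on $\mathcal S$* if this holds with $\beta\|\bar y-\bar w\|^2$ on the right.

The constants $\alpha$ and $\beta$ are normalized as in [1].

### B. Grouping the players

Partition the players into groups $\mathcal N_i$ of sizes $p_i$, and let $i(n)$ be the group of player $n$. Group $i$ receives an action set $\tilde{\mathcal X}_i$ and a cost $\tilde f_i$.

**Assumption 2.** Each $\tilde{\mathcal X}_i\subset\mathcal X_0$ is nonempty, compact and convex. Each $\tilde f_i$ is convex in its first variable. On $\tilde{\mathcal X}_i\times\mathcal X_0$, its subdifferentials $\partial_1\tilde f_i$ are nonempty and their elements have norm at most $L_1$.

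With $d_H$ the Hausdorff distance, the quality of the grouping is measured by

$$\bar\delta=\max_n d_H\big(\mathcal X_n,\tilde{\mathcal X}_{i(n)}\big),\qquad \bar d=\max_n\ \sup_{a\in\tilde{\mathcal X}_{i(n)},\,Y\in\mathcal X_0}d_H\big(\partial_1f_n(a,Y),\partial_1\tilde f_{i(n)}(a,Y)\big).$$

Let

$$\tilde{\mathcal F}=\{y\in\mathbb R^{NT}: y_n\in\tilde{\mathcal X}_{i(n)}\text{ for all }n,\ \bar y\in\mathcal A\}.$$

Members of a group may act differently in $\tilde{\mathcal F}$. A reduced profile $v=(v_i)_i$ is copied to the players by $\psi(v)_n=v_{i(n)}$. It is *feasible* if $\psi(v)\in\tilde{\mathcal F}$.

**Definition 3 (Reduced SVWE).** A feasible $x^*$, with $u=\psi(x^*)$, is a *reduced SVWE* if there are $h_i\in\partial_1\tilde f_i(x_i^*,\bar u)$ such that

$$\sum_ip_i\langle h_i,v_i-x_i^*\rangle\ge0\qquad\text{for all feasible }v.\tag{3}$$

The bound of [1] involves a radius $\rho$, which we specify as follows.

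**Assumption 3.** There are $z\in\mathcal F$ and $\rho>0$ for which at least one of the following holds.

a) For every $n$, the set $\mathcal X_n$ contains all points of its affine hull $\operatorname{aff}\mathcal X_n$ within distance $\rho$ of $z_n$, and $\tilde{\mathcal X}_{i(n)}\subset\operatorname{aff}\mathcal X_n$.

b) $\rho\le R$, and $\mathcal A$ contains the ball of center $\bar z$ and radius $2\rho$.

From now on, monotonicity is understood on

$$\mathcal S=\mathcal F\cup\{\psi(v):v\text{ feasible}\}.$$

**Remark 1 (Comparison with the hypotheses of [1]).**

- In a), the pair $(z,\rho)$ is that of [1, Lemma 2]. Its existence is a constraint qualification, since it fails for $\mathcal X_n=[0,1]$ and $\mathcal A=\{0\}$.
- Only the inclusion $\operatorname{aff}\mathcal X_n\subset\operatorname{aff}\tilde{\mathcal X}_{i(n)}$ is printed in [1]. The symmetric argument invoked for [1, Lemma 3.ii)] needs the opposite inclusion, which is the one in a). Example 1 shows that the printed one is not enough.
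- Alternative b) needs no condition on affine hulls. When $\mathcal A$ has interior, it covers the particular radius built in the appendix of [1]. That radius is $\rho=\eta\kappa/(3R)$, where $\eta\le R$ is an inradius and $\kappa$ is the depth in $\mathcal A$ of a feasible average. The construction requires $\kappa\le3R$, so $\rho\le R$ and $2\rho\le\kappa$.
- Monotonicity is defined on $\mathcal X$ in [1], but the proof there applies it at the copied reduced equilibrium, which may lie outside $\mathcal X$. This is why we use $\mathcal S$. Example 2 shows that $\mathcal X$ is not enough.

## III. Approximating VNEs in One Step

We use two textbook facts.

- A closed convex set is the intersection of the half-spaces given by its support function [10, Thm. 13.1].
- If $\varphi$ is convex and finite near $a$, then $\partial\varphi(a)$ is nonempty and compact, and the directional derivative is $\varphi'(a;e)=\max_{g\in\partial\varphi(a)}\langle g,e\rangle$ [10, Thm. 23.4].

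### A. Comparing the feasible sets

Put $\varepsilon=2R\bar\delta/\rho$.

**Lemma 1 (The feasible sets are close).** *Under Assumptions 1–3, suppose that $\tilde{\mathcal F}\neq\emptyset$. Then every $y\in\mathcal F\cup\tilde{\mathcal F}$ is within $\|\cdot\|_N$-distance $\varepsilon$ of both $\mathcal F$ and $\tilde{\mathcal F}$.*

*Proof.* If $\bar\delta\ge\rho$, then $\varepsilon\ge2R$ and there is nothing to prove. Otherwise consider $y'=(1-\tau)y+\tau z$ with $\tau\in[0,1]$. It satisfies $\bar y'\in\mathcal A$ and $\|y'-y\|_N\le2R\tau$. Fix $n$ and write $P=\mathcal X_n$ and $Q=\tilde{\mathcal X}_{i(n)}$.

*Under a)*, take $\tau=\bar\delta/\rho$. It suffices to show that $y_n'\in P\cap Q$. Move the origin to $z_n$, so that $P$ and $Q$ lie in the linear space $V=\operatorname{aff}P$ and $y_n'=(1-\tau)y_n$. For a unit vector $e\in V$, let $m\le M$ be the two numbers $\max_P\langle e,\cdot\rangle$ and $\max_Q\langle e,\cdot\rangle$. Then $M\ge\rho$ and $M-m\le\bar\delta=\tau\rho\le\tau M$. Since $y_n\in P\cup Q$,

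$$\langle e,y_n'\rangle\le(1-\tau)M\le m.$$

This holds for every $e$, so $y_n'\in P\cap Q$.

*Under b)*, take $\tau=\bar\delta/(2\rho)$. By convexity, $\mathcal A$ contains the ball of center $\bar y'$ and radius $2\rho\tau=\bar\delta$. The closed $\bar\delta$-neighborhoods of $P$ and of $Q$ are convex and contain $y_n$ and $z_n$, so they contain $y_n'$. Project every $y_n'$ onto $\mathcal X_n$, or every $y_n'$ onto $\tilde{\mathcal X}_{i(n)}$. The average moves by at most $\bar\delta$, so we obtain a point of $\mathcal F$, or of $\tilde{\mathcal F}$. Its distance to $y$ is at most $2R\tau+\bar\delta\le\varepsilon$. ∎

### B. Comparing the equilibria

**Theorem 1 (A reduced SVWE is close to every VNE).** *Under Assumptions 1–3, let $x^*$ be a reduced SVWE and $u=\psi(x^*)$. Let $x$ be either a VNE, in which case put $\ell=L_2/N$, or an SVWE, in which case put $\ell=0$. Define*

$$K=2R\Big(\frac{3L_1}{\rho}\bar\delta+\bar d\Big).$$

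*i) If $H$ is $\alpha$-strongly monotone, then $\|x-u\|_N\le\ell/\alpha+\sqrt{K/\alpha}$.*

*ii) If $H$ is $\beta$-aggregatively strongly monotone, then $\|\bar x-\bar u\|\le\sqrt{(2R\ell+K)/\beta}$.*

*Proof.* Put $\Delta=\|x-u\|_N\le2R$. By Lemma 1, choose $x'\in\tilde{\mathcal F}$ within $\varepsilon$ of $x$, and $u'\in\mathcal F$ within $\varepsilon$ of $u$.

*Test $u$ against $x'$.* Let $h=(h_{i(n)})_n$, with $h_i$ as in (3). The group averages of $x'$ form a feasible reduced profile, and inserting it in (3) gives $\langle h,u-x'\rangle_N\le0$. By the definition of $\bar d$, there is $r\in H(u)$ with $\|r-h\|_N\le\bar d$. Hence

$$\langle r,u-x\rangle_N\le\langle r-h,u-x\rangle_N+\langle h,x'-x\rangle_N\le\bar d\Delta+L_1\varepsilon.\tag{4}$$

*Test $x$ against $u'$.* Freeze the average, and let $\Phi(y)=\frac1N\sum_nf_n(y_n,\bar x)$. For $y\in\mathcal F$, Definition 1 gives

$$0\le\langle\gamma,y-x\rangle_N\le\Phi(y)-\Phi(x)+\ell\|y-x\|_N.$$

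For an SVWE, the second inequality is the subgradient inequality. For a VNE, it follows from (2), the $L_2$-Lipschitz bound and (1). Since subgradients are bounded by $L_1$, we also have $\Phi(y)-\Phi(x)\ge-L_1\|y-x\|_N$. Thus, with $\lambda=\min(\ell,L_1)$,

$$\Phi(y)-\Phi(x)\ge-\lambda\|y-x\|_N\qquad\text{for all }y\in\mathcal F.$$

Let $y$ tend to $x$ along the segment $[x,u']\subset\mathcal F$, and apply the formula for directional derivatives to each $f_n(\cdot,\bar x)$. This gives $g\in H(x)$ with $\langle g,u'-x\rangle_N\ge-\lambda\|u'-x\|_N$. Hence

$$\langle g,x-u\rangle_N\le\lambda(\Delta+\varepsilon)+\langle g,u'-u\rangle_N\le\ell\Delta+2L_1\varepsilon.\tag{5}$$

*Add.* Since $K=3L_1\varepsilon+2R\bar d$, the sum of (4) and (5) is

$$\langle g-r,x-u\rangle_N\le(\ell+\bar d)\Delta+3L_1\varepsilon\le\ell\Delta+K.\tag{6}$$

In case i), this gives $\alpha\Delta^2\le\ell\Delta+K$, so $\Delta\le\ell/\alpha+\sqrt{K/\alpha}$. In case ii), it gives $\beta\|\bar x-\bar u\|^2\le2R\ell+K$. ∎

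**Remark 2.** In case i), the first inequality of (6) also gives

$$\Delta\le\frac{\ell+\bar d}{\alpha}+\sqrt{\frac{6RL_1\bar\delta}{\alpha\rho}}.$$

So the error is linear in $\bar d$, whereas the bound through $K$ is of order $\sqrt{\bar d}$.

### C. Recovering the bounds of [1]

Theorem 1 and (1) give the main result of [1] at once.

**Corollary 1 (Clustering bound).** *Under Assumptions 1–3, let $x$ be a VNE, $x^*$ a reduced SVWE and $u=\psi(x^*)$.*

*i) If $H$ is $\alpha$-strongly monotone, then*

$$\|u-x\|\le\frac{L_2}{\alpha\sqrt N}+\sqrt{\frac{NK}{\alpha}},\qquad \|\bar u-\bar x\|\le\frac1N\sum_n\|u_n-x_n\|\le\frac{L_2}{\alpha N}+\sqrt{\frac K\alpha}.$$

*ii) If $H$ is $\beta$-aggregatively strongly monotone, then*

$$\|\bar u-\bar x\|\le\sqrt{\frac{2RL_2}{\beta N}}+\sqrt{\frac K\beta}.$$

*If $x$ is an SVWE instead, the same bounds hold without the terms in $L_2$.*

The first two items are the bounds of [1, Cor. 1], and the last sentence gives those of [1, Thm. 2]. In [1, Cor. 1.ii)], the first term is printed as $R\sqrt{2TC/(N\beta)}$, with $C$ undefined. Ours is the term of [1, Thm. 1], from which that corollary is derived. Section IV recovers the printed form.

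To obtain [1, Thm. 1], let each player form her own group with unchanged data. Then $\tilde{\mathcal F}=\mathcal F$, so the proof of Theorem 1 runs with $\varepsilon=\bar d=0$ and without Lemma 1.

**Proposition 1 (Uniqueness).** *Under Assumptions 1–2, suppose that $H$ is $\alpha$-strongly (resp. $\beta$-aggregatively strongly) monotone. Then there is at most one SVWE (resp. one SVWE average). The copies $u,w$ of two reduced SVWEs satisfy*

$$\|u-w\|_N\le2\bar d/\alpha\qquad\big(\text{resp. }\|\bar u-\bar w\|^2\le4R\bar d/\beta\big).$$

*They coincide (resp. have the same average) if $\bar d=0$, or if each $\tilde f_i$ is the mean of the costs in its group.*

*Proof.* Test each inequality (3) at the other solution and add. With $h,h'$ the copied subgradients, this gives $\langle h-h',u-w\rangle_N\le0$. Choose $r\in H(u)$ and $r'\in H(w)$ within $\bar d$ of $h$ and $h'$. Then

$$\langle r-r',u-w\rangle_N\le2\bar d\,\|u-w\|_N,$$

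and monotonicity gives the bounds. Singleton groups give the claim about SVWEs.

If $\tilde f_i$ is the group mean, then $\partial_1\tilde f_i$ is the mean of the $\partial_1f_n$ [10, Thm. 23.8]. We may then choose $r,r'$ with group means $h_i,h_i'$. As $u-w$ is constant on groups, we get $\langle r-r',u-w\rangle_N\le0$. ∎

The unconditional uniqueness of the reduced SVWE, asserted in [1], is false (Example 3). Corollary 1 does not need it, because it holds for every reduced SVWE.

## IV. Application to Congestion Games and Vehicle Charging

Let $f_n(a,Y)=\langle a,c(Y)\rangle-U_n(a)$, where $c(Y)=(c_t(Y_t))_{t\le T}$. Suppose that each $c_t$ is nondecreasing and $C$-Lipschitz, and that each $U_n$ is concave near $\mathcal X_0$. For $y,w\in\mathcal X_0^N$, $g\in H(y)$ and $r\in H(w)$,

$$\langle g-r,y-w\rangle_N=\langle c(\bar y)-c(\bar w),\bar y-\bar w\rangle+\frac1N\sum_n\langle s_n-s_n',y_n-w_n\rangle,$$

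where $s_n\in\partial(-U_n)(y_n)$ and $s_n'\in\partial(-U_n)(w_n)$. Both terms are nonnegative. So $H$ is $\alpha$-strongly monotone if the $U_n$ are $\alpha$-strongly concave. It is $\beta$-aggregatively strongly monotone if the $c_t$ have slopes at least $\beta$. Both properties hold on all of $\mathcal X_0^N$, hence on $\mathcal S$.

Here we may take $L_2=RC$, so

$$\sqrt{\frac{2RL_2}{\beta N}}\le R\sqrt{\frac{2TC}{N\beta}}.$$

This is the form printed in [1, Cor. 1.ii)], with $C$ read as the bound on slopes used in [2].

In the charging model of [1], player $n$ must satisfy $\sum_ta_t=E_n$. Players with different demands $E_n$ have different affine hulls, so Assumption 3.a) fails for any group that mixes them. Assumption 3.b) holds as soon as some profile satisfies the capacity and periodicity constraints strictly.

## V. Conclusion

Once both games are written for the same $N$ players, their feasible sets are within $2R\bar\delta/\rho$ of each other. One test of each equilibrium condition then gives inequality (6), and all the error bounds of [1] follow from it.

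## Appendix: Three Corrections to the Printed Statement

Each example uses a single group and satisfies the hypotheses printed in [1]. In the first two, $\eta>0$ is small, and $R$ and $L_1$ stay bounded as $\eta\to0$.

**Example 1 (Affine hulls).** Let $T=N=2$, and

$$\mathcal X_1=[-1,1]\times\{\eta\},\qquad\mathcal X_2=[-1,1]\times\{-\eta\},\qquad\mathcal A=\{(s,\eta s):|s|\le2\}.$$

The group receives the convex hull of $\mathcal X_1\cup\mathcal X_2$, and all costs equal $\frac12\|a-(1,\eta)\|^2$. Then $\alpha=1$, $L_2=\bar d=0$ and $\bar\delta=2\eta$. The midpoints of the two segments satisfy [1, Lemma 2] with $\rho=1$, and the construction in the appendix of [1] gives $\rho=2/3$. Either way, the printed bound is $O(\sqrt\eta)$.

However, every profile of $\mathcal F$ has average $0$, while the reduced SVWE is $(1,\eta)$. The error is at least $1$.

With $\rho=1$, the same failure occurs for the half-plane $\mathcal A=\{Y_2\ge\eta Y_1\}$. So in Assumption 3.b) the radius must reflect the depth of $\mathcal A$.

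**Example 2 (Domain of monotonicity).** Let $T=2$, let $N$ be even, and let $\mathcal A$ be the disc of center $0$ and radius $2$. Half of the players have the set $[-1,1]\times[-1,0]$. The others, and the group, have the set $[-1,1]\times[-1,\eta]$. Choose a Lipschitz function $\varphi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,3\eta/4]$ and has $\varphi(\eta)=1$. All costs equal

$$\tfrac12\|a-(0,1)\|^2-a_1\varphi(Y_2).$$

On $\overline{\mathcal X}$ we have $Y_2\le\eta/2$, so the last term vanishes near $\overline{\mathcal X}$. Hence $H$ is $1$-strongly monotone on $\mathcal X$. At the VNE, each player chooses the point of her set nearest to $(0,1)$, whose first coordinate is $0$.

In the reduced game, the gradient at $(1,\eta)$ is $(0,\eta-1)$, so $(1,\eta)$ is a reduced SVWE. The error is again at least $1$.

Yet $\bar\delta=\eta$, $\bar d=0$, and Assumption 3.a) holds with $\rho=1/2$. The printed bound is $L_2/N+O(\sqrt\eta)$, where $L_2$ does not depend on $N$. It is below $1$ when $\eta$ is small and $N$ is then taken large.

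**Example 3 (Uniqueness).** Let $T=1$, $N=2$ and $\mathcal A=[-2,2]$, and let all action sets be $[-1,1]$. Take

$$f_1=\tfrac12(a-1)^2,\qquad f_2=\tfrac12(a+1)^2,\qquad\tilde f=0.$$

The operator $H$ is $1$-strongly monotone everywhere. On $[-1,1]$, the derivative of $\tilde f$ lies between those of $f_1$ and $f_2$, as [1, Asm. 3] requires. Nevertheless, every point of $[-1,1]$ is a reduced SVWE.
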